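# Erasing quantum many-body scars with random quantum circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin-1/2 quantum link version of the Schwinger model hosts quantum many-body scars. Simulations of six initial states on 40 sites have suggested that its non-thermal states are unusually sensitive to a random choice of Trotter gates. We prove a precise form of this statement, uniformly in the system size and the initial state. The averaged random circuit drives every state to infinite temperature at a rate proportional to the time step and independent of the size, and this scaling is optimal. As a consequence, the late-time error caused by randomization equals the deviation of the unrandomized evolution from infinite temperature. Explicit scars suffer an error of order one, while all but an exponentially small fraction of the eigenstates are insensitive at all times. The proof rests on a logarithmic Sobolev inequality for the gauge-invariant Hilbert space. The relaxation bound extends to PXP models on graphs of degree at most five, and can fail at degree six.

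## I. Introduction

Quantum simulators give access to the real-time dynamics of lattice gauge theories. One of their notable findings is the slow thermalization of certain states of a Rydberg chain [1]. It is attributed to quantum many-body scars of the PXP model [2], which is equivalent to the spin-1/2 Schwinger quantum link model (QLM) [3].

Andrade *et al.* [4] compared sequential and random Trotter circuits for this model. On 40 sites, they found that randomization affected four slowly thermalizing states more than two quickly thermalizing ones. They concluded that the non-thermal sector is more sensitive to randomness, and suggested that random gates destroy it by mixing it with thermal states.

To our knowledge, neither statement has been proved. The random circuit is Campbell's qDRIFT protocol [5], for which known lower bounds concern specially chosen Hamiltonians or inputs [6]. Capizzi and Ferté solved a different random circuit, whose gates all preserve one scar [7]. For a dissipative PXP chain of up to 20 atoms, Ccuiro *et al.* found numerically that the revivals decrease exponentially with the size [8].

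Here we prove both statements by showing that the circuit contracts a Rényi divergence at a size-independent rate. Deriving such a contraction from a logarithmic Sobolev inequality is an established method [9,10], as is combining it with concentration bounds [11]. Size-independent inequalities have recently been obtained for Gibbs samplers [12]. Our setting poses two further difficulties: the physical Hilbert space is not a tensor product, and the only source of dissipation is the choice among the gates.

Section II defines the model and Section III the circuits. Section IV describes the non-thermal sector and two exact scars. Section V contains the theorems and their proofs, and Section VI discusses their scope.

## II. Lattice Schwinger model

We use the conventions of Ref. [4]. On a ring of $L=2n$ qubits, with matter on odd sites and links on even sites,

$$H=\sum_{j=1}^n H_j,\qquad H_j=\sigma^+_{2j-1}\sigma^+_{2j}\sigma^+_{2j+1}+{\rm h.c.}\tag{1}$$

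Gauss' law, $\sigma^z_{2j+1}=\sigma^z_{2j}+\sigma^z_{2j+2}+1$, fixes the matter in terms of the links. We set $x_j=1$ if link $2j$ points up and $x_j=0$ otherwise, and from now on call $j$ a site. The physical configurations form the set $\Omega$ of cyclic strings without adjacent ones.

Let $x^j$ be $x$ with bit $j$ flipped. Then $H_j|x\rangle=|x^j\rangle$ if $x^j\in\Omega$, and $H_j|x\rangle=0$ otherwise. This is the PXP model [3]. Terms on non-adjacent sites commute. If $P_j$ projects on $x_j=0$, then

$$F_j:=H_j^2=P_{j-1}P_{j+1},\qquad H_jP_jH_j=1-P_j.\tag{2}$$

All operators act on the physical space, whose dimension $D=|\Omega|$ is the $n$th Lucas number. We assume $n\ge10$, so that $0.48\,n\le\ln D\le n/2$.

The infinite-temperature value of an observable is $O_\infty={\rm Tr}\,O/D$. Our main observable is the matter magnetization

$$M=\frac1n\sum_j\sigma^z_{2j+1}=\frac4n\sum_j(1-P_j)-1.\tag{3}$$

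For the zero-momentum initial states of Ref. [4], its expectation equals the local magnetization studied there. The mean density of ones in $\Omega$ tends to $(5-\sqrt5)/10$, so $M_\infty\to1-2/\sqrt5\approx0.1056$.

## III. Trotterized evolution

Fix a time step $0<\tau\le1/2$. A step of the *sequential* circuit applies $e^{-i\tau H_j}$ on all odd sites and then on all even sites, with $n$ even. A step of the *random* circuit applies $n$ such gates at independent, uniformly chosen sites. At time $t=k\tau$, the average over circuits is

$$\rho(t)=\mathcal E^{nk}(\rho),\qquad \mathcal E(\rho)=\frac1n\sum_je^{-i\tau H_j}\rho\,e^{i\tau H_j}.\tag{4}$$

We write $Q(t)$ for a quantity evaluated in $\rho(t)$. We write $\bar Q(t)$ for its value under the *reference evolution*, which may be the sequential circuit or $e^{-iHt}$. For a total time $T=N\tau$, Ref. [4] measures the effect of randomization by

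$$\Delta(Q)^2=\frac{\sum_{k=0}^N[Q(k\tau)-\bar Q(k\tau)]^2}{\sum_{k=0}^N\bar Q(k\tau)^2}.\tag{5}$$

Below, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|=\|\cdot\|_2$. The maps $\mathcal K_j=[H_j,\cdot\,]$ are self-adjoint for the Hilbert–Schmidt product, with eigenvalues in $\{0,\pm1,\pm2\}$. Define $\mathcal C(A)=\sum_j\|\mathcal K_jA\|^2$. Then

$$\|A\|^2-\|\mathcal E(A)\|^2=\frac1{2n^2}\sum_{l,m}\big\|(e^{-i\tau\mathcal K_l}-e^{-i\tau\mathcal K_m})A\big\|^2\le\frac{\tau^2}n\,\mathcal C(A).\tag{6}$$

Indeed, both sides of the equality are the variance of the vectors $e^{-i\tau\mathcal K_l}A$, which is at most their mean squared distance from $A$.

## IV. Quantum scars

*a. The non-thermal sector.* We measure the distance from infinite temperature by the Rényi divergence

$$I(\rho)=\ln(D\,{\rm Tr}\rho^2)=\ln D-S_2(\rho).$$

Let $\phi(\lambda)=\ln({\rm Tr}\,e^{\lambda O}/D)$. The von Neumann entropy is at least $S_2$, so the Gibbs variational principle gives $\lambda\,{\rm Tr}\rho O\le\phi(\lambda)+I(\rho)$. Optimizing over $\lambda$,

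$$\phi(\lambda)\le\lambda O_\infty+a\lambda^2\ \text{ for all real }\lambda\quad\Longrightarrow\quad|{\rm Tr}\rho O-O_\infty|\le2\sqrt{aI(\rho)}.\tag{7}$$

A transfer matrix gives $\sum_{x\in\Omega}z^{|x|}=\mu_+^n+\mu_-^n$, where $|x|$ counts the ones and $\mu_\pm=(1\pm\sqrt{1+4z})/2$. A root requires $|\mu_+|=|\mu_-|$, so all roots are real and negative. Hence $|x|$ is distributed as a sum of $\lfloor n/2\rfloor$ independent Bernoulli variables. Hoeffding's lemma then gives $a=1/n$ for $M$, so

$$|{\rm Tr}\rho M-M_\infty|\le2\sqrt{I(\rho)/n}.\tag{8}$$

Fix an orthonormal eigenbasis of the reference evolution. The *non-thermal sector* is spanned by the basis states with $|\langle M\rangle-M_\infty|>\delta$, and $\Pi_\delta$ is its projector. A uniform mixture of $b$ basis states has $I=\ln(D/b)$. Applying Eq. (8) to the states that deviate upwards and downwards separately, we recover weak eigenstate thermalization [13]:

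$${\rm Tr}\,\Pi_\delta\le2De^{-n\delta^2/4}.\tag{9}$$

*b. An exact scar of the Hamiltonian.* For even $n$, Lin and Motrunich [14] showed that $H$ annihilates the state $|\Gamma\rangle$ with amplitudes proportional to ${\rm Tr}(A^{x_1x_2}A^{x_3x_4}\cdots)$, where

$$A^{00}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad A^{01}=\begin{pmatrix}\sqrt2&0\\0&0\end{pmatrix},\quad A^{10}=\begin{pmatrix}0&0\\0&-\sqrt2\end{pmatrix}.$$

The transfer map has eigenvalues $3,1,1,-1$, with the identity as its leading left and right eigenvector. The three matrices have equal norm, so each block has limiting probability $1/3$. Thus $\langle\Gamma|M|\Gamma\rangle\to1/3$.

*c. An exact scar of the sequential circuit.* Ivanov and Motrunich [15] found the eigenstate $|\Lambda\rangle\propto\sum_y(-1)^{|y|}|y,y\rangle$, where $y$ runs over the configurations of a ring of $n/2$ sites.

In each term, the sites $j$ and $j+n/2$ are either both blocked or both flippable. In the second case they appear in the combination $|00\rangle-|11\rangle$. Therefore $(H_j+H_{j+n/2})|\Lambda\rangle=0$. If $4$ divides $n$, these two gates belong to the same layer, and the sequential circuit leaves $|\Lambda\rangle$ invariant for every $\tau$.

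## V. Results

We first establish the relaxation bound, and then use it to compare thermal and non-thermal states.

**Theorem 1.** *Let $n\ge10$, $0<\tau\le1/2$ and $c=1/36000$. Every physical state satisfies*

$$I(\mathcal E(\rho))\le\Big(1-\frac{c\tau^2}n\Big)I(\rho).\tag{10}$$

*In particular, $I(\rho(t))\le e^{-\gamma t}I(\rho)$ with $\gamma=c\tau$.*

The proof occupies paragraphs a–c.

*a. Classical inequality.* For a graph $G$, let $\Omega_G$ be its set of configurations without adjacent ones. For a real function $g$ on $\Omega_G$, define

$${\rm Ent}_G(g)=\sum_xg(x)^2\ln\frac{|\Omega_G|\,g(x)^2}{\sum_yg(y)^2},\qquad d_G(g)=\sum_{\{x,x^j\}\subset\Omega_G}[g(x)-g(x^j)]^2 .$$

We show, by a martingale argument in the style of Ref. [16], that for the ring and for any disjoint union of open chains

$${\rm Ent}_G(g)\le124\,d_G(g).\tag{11}$$

Consider first one open chain. For a prefix $w$, let $Z(w)$ count its completions, and let $a(w)$ be the root mean square of $g$ over them. Call $w$ free if $w1$ is an allowed prefix, and put

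$$b(w)=\sqrt{Z(w1)}\,|a(w1)-a(w0)|.$$

If at least two sites follow $w$, then $Z(w1)=Z(w00)\ge Z(w01)$. If one site follows, then $Z(w1)=Z(w0)$. In both cases $1\le Z(w0)/Z(w1)\le2$.

On two points with probabilities $p\le q$, the entropy of $f^2$ is at most $pq\,\frac{\ln(q/p)}{q-p}(f_0-f_1)^2$ [17]. The chain rule for entropy therefore gives

$${\rm Ent}_G(g)\le2\ln2\sum_{w\ \rm free}b(w)^2 .$$

Let $w$ have length $j-1$, and let $e(w)^2$ be the sum of $[g(x)-g(x^j)]^2$ over the completions of $w1$. Note that $\sum_we(w)^2=d_G(g)$. Flipping bit $j$ is a bijection between the completions of $w1$ and those of $w00$. The Euclidean triangle inequality gives

$$\sqrt{Z(w1)}\,|a(w1)-a(w00)|\le e(w),$$

$$|a(w0)-a(w00)|\le\sqrt{Z(w01)/Z(w0)}\;|a(w01)-a(w00)|.$$

Since $w0$ is free, $Z(w00)\le2Z(w01)$, so $Z(w1)/Z(w0)\le2/3$. Hence

$$b(w)\le e(w)+\sqrt{2/3}\;b(w0).$$

At the last site we simply have $b(w)=e(w)$. The map $w\mapsto w0$ is injective, so taking Euclidean norms over $w$ yields $\sum_wb(w)^2\le(3+\sqrt6)^2d_G(g)$.

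This proves Eq. (11) for an open chain with the constant $2(3+\sqrt6)^2\ln2<41.2$. The same constant holds for disjoint unions, because logarithmic Sobolev inequalities tensorize [17].

For the ring, extend $g$ to the open chain by $g(x)=g(x^n)$ whenever $x_1=x_n=1$. This cannot decrease the entropy, since

$${\rm Ent}_G(g)=\inf_{u>0}\sum_x\big[g(x)^2\ln(g(x)^2/u)-g(x)^2+u\big]$$

and every summand is nonnegative. The new terms of $d_G$ are of three kinds:

- Flips of bit $n$ contribute zero.
- Each flip of an interior bit repeats one old term.
- Each flip of bit $1$ contributes at most twice the sum of the two old terms that connect $x^n$ to $x^1$.

No old term is used twice in this list. Thus $d_G$ at most triples, and Eq. (11) follows.

*b. Quantum inequality.* Define ${\rm Ent}(A)={\rm Tr}[A^\dagger A\ln(DA^\dagger A/\|A\|^2)]$, with ${\rm Ent}(0)=0$. We prove that every operator satisfies

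$${\rm Ent}(A)\le120\,\mathcal C(A).\tag{12}$$

Write $A=\sum_SA_S$, where $A_S$ keeps the entries $\langle y|A|x\rangle$ for which $x$ and $y$ differ exactly on the set $S$.

For $p\ge2$, the Ball–Carlen–Lieb inequality [18] states that

$$\Big[\tfrac12\|X+Y\|_p^p+\tfrac12\|X-Y\|_p^p\Big]^{2/p}\le\|X\|_p^2+(p-1)\|Y\|_p^2 .$$

Take $X$ and $Y$ to be the even and odd parts of $A$ under conjugation by $2P_j-1$. Then $X+Y$ and $X-Y$ have the same norm. Iterating over the sites, as in matrix-valued hypercontractivity [19], gives

$$\|A\|_p^2\le\sum_S(p-1)^{|S|}\|A_S\|_p^2 .$$

Equality holds at $p=2$, where the derivative of $D^{1-2/p}\|A\|_p^2$ is ${\rm Ent}(A)/2$. Multiplying by $D^{1-2/p}$ and differentiating, we obtain

$${\rm Ent}(A)\le\sum_S\big[2|S|\,\|A_S\|^2+{\rm Ent}(A_S)\big].\tag{13}$$

Each $A_S$ has at most one nonzero entry per row and column. Its singular values are therefore the moduli of its entries, and its entropy is classical.

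Suppose that $x,y\in\Omega$ differ exactly on $S$. Every site of $S$ is occupied in one of them, so both vanish on the outer boundary $\partial S$. Such a pair is specified by an admissible pattern $u$ of $x$ on $S$, together with an arbitrary $z\in\Omega_{G_S}$. Here $G_S$ is the ring with $S\cup\partial S$ removed.

Put $g_{S,u}(z)=|\langle y|A|x\rangle|$. Since $\sum_zg_{S,u}(z)^2\le\|A_S\|^2$,

$${\rm Ent}(A_S)\le\sum_u{\rm Ent}_{G_S}(g_{S,u})+\|A_S\|^2\ln\frac D{|\Omega_{G_S}|}.$$

The removed set is covered by $|S|$ triples of consecutive sites, each with five configurations. Thus $D\le5^{|S|}|\Omega_{G_S}|$.

If $z$ and $z^j$ both lie in $\Omega_{G_S}$, then

$$|g_{S,u}(z)-g_{S,u}(z^j)|\le\big|\langle y|A|x\rangle-\langle y^j|A|x^j\rangle\big|=\big|\langle y^j|[H_j,A]|x\rangle\big|.$$

For fixed $j$, different triples $(S,u,z)$ give different entries of $[H_j,A]$, and each pair $\{z,z^j\}$ occurs twice. Therefore $\sum_{S,u}d_{G_S}(g_{S,u})\le\mathcal C(A)/2$. Also $\sum_S|S|\,\|A_S\|^2=\sum_j\|[P_j,A]\|^2$. Equations (11) and (13) now give

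$${\rm Ent}(A)\le62\,\mathcal C(A)+(2+\ln5)\sum_j\|[P_j,A]\|^2.\tag{14}$$

To bound the last sum, we use the following consequence of Eq. (2):

$$P_{j+2}=F_{j+1}+H_jF_{j+1}H_j .\tag{15}$$

We have $\|[F_j,A]\|\le\|\mathcal K_jA\|$, because $|\lambda^2-\mu^2|\le|\lambda-\mu|$ for $\lambda,\mu\in\{0,\pm1\}$. The Leibniz rule applied to Eq. (15) gives

$$\|[P_{j+2},A]\|\le2\|\mathcal K_jA\|+2\|\mathcal K_{j+1}A\|.$$

The sum in Eq. (14) is thus at most $16\,\mathcal C(A)$. Since $62+16(2+\ln5)<120$, Eq. (12) follows.

*c. Loss of purity in the random circuit.* By Eq. (6), the circuit dissipates only through differences between gates. We must therefore exclude operators on which all the $\mathcal K_j$ act almost identically.

For an operator $B$ and $s\in\{0,\pm1,\pm2\}$, put $r_l=\|(\mathcal K_l-s)B\|$. We claim that

$$s^2\|B\|^2\le17\,(r_{j-1}^2+r_j^2+r_{j+1}^2).\tag{16}$$

Taking adjoints reverses the sign of $s$, so it suffices to treat $s=2$ and $s=1$.

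For $s=2$, note that $H_j+H_{j+1}$ is a direct sum of adjacency matrices of paths with at most three vertices. Its operator norm is at most $\sqrt2$. Hence $(4-2\sqrt2)\|B\|\le r_j+r_{j+1}$, which implies Eq. (16).

For $s=1$, let $E_l^\lambda$ be the spectral projectors of $H_l$, so that

$$r_l^2=\sum_{\lambda,\mu}(\lambda-\mu-1)^2\|E_l^\lambda BE_l^\mu\|^2 .$$

The coefficient is at least one if $\lambda=-1$, if $\mu=1$, or if $\lambda-\mu$ is even. With $F=F_j$ and $F'=1-F$, this gives

$$\|E_l^{-1}B\|\le r_l,\qquad\|BE_l^{+1}\|\le r_l,\qquad\|FBF\|^2+\|F'BF'\|^2\le r_j^2 .$$

Let $R$ be a possibly empty product of projectors $P_m$ with $m\ne l$. For either sign, every vector satisfies

$$\|R\psi\|^2\le3\|RP_l\psi\|^2+4\|E_l^{\pm1}\psi\|^2.\tag{17}$$

To see this, use $|\psi(x)|^2\le2|\psi(x^l)|^2+2|\psi(x)\pm\psi(x^l)|^2$ for each $x$ with $x_l=1$, together with $\|E_l^{\pm1}\psi\|^2=\frac12\sum_{x_l=1}|\psi(x)\pm\psi(x^l)|^2$.

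Apply Eq. (17) for both neighbors of $j$ to the columns of $BF$. Apply it in the opposite order to the rows of $FB$. The results are

$$\|BF\|^2\le9\|FBF\|^2+12r_{j-1}^2+4r_{j+1}^2,$$

$$\|FB\|^2\le9\|FBF\|^2+4r_{j-1}^2+12r_{j+1}^2 .$$

Inserting them in $\|B\|^2=\|BF\|^2+\|FB\|^2-\|FBF\|^2+\|F'BF'\|^2$ proves Eq. (16).

If $m$ is at distance at least three from $j$, then $\mathcal K_m$ commutes with $\mathcal K_{j-1}$, $\mathcal K_j$ and $\mathcal K_{j+1}$. Applying Eq. (16) in each eigenspace of $\mathcal K_m$ gives

$$\|\mathcal K_mA\|^2\le17\sum_{l=j-1}^{j+1}\|(\mathcal K_l-\mathcal K_m)A\|^2 .$$

Summing over $m$ and over the $n-5$ allowed values of $j$,

$$(n-5)\,\mathcal C(A)\le51\sum_{{\rm dist}(l,m)\ge2}\|(\mathcal K_l-\mathcal K_m)A\|^2 .$$

The two maps in each term commute, and their eigenvalues $s,s'$ differ by at most four. For $\tau\le1/2$ we therefore have $|e^{-i\tau s}-e^{-i\tau s'}|\ge\tau|s-s'|\sin1$. Equation (6) yields

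$$\|A\|^2-\|\mathcal E(A)\|^2\ge\frac{(n-5)\,\tau^2\sin^21}{102\,n^2}\,\mathcal C(A)\ge\frac{\tau^2}{300\,n}\,\mathcal C(A).\tag{18}$$

Finally, let $p_\alpha$ be the nonzero eigenvalues of $\rho$, and put $w_\alpha=p_\alpha^2/{\rm Tr}\rho^2$. Jensen's inequality gives $\sum w_\alpha\ln p_\alpha\ge-\ln\sum w_\alpha/p_\alpha=\ln{\rm Tr}\rho^2$. Hence

$${\rm Ent}(\rho)\ge I(\rho)\,{\rm Tr}\rho^2.\tag{19}$$

Combining Eqs. (12), (18) and (19),

$${\rm Tr}\,\mathcal E(\rho)^2\le\big[1-c\tau^2I(\rho)/n\big]\,{\rm Tr}\rho^2 .$$

Taking logarithms and using $\ln(1-y)\le-y$ proves Theorem 1. ∎

*d. Optimality of the rate.* Positivity of $\rho$ gives $\|\mathcal K_j\rho\|^2\le2\,{\rm Tr}\rho^2$. By Eq. (6), one gate multiplies the purity by at least $1-2\tau^2\ge e^{-3\tau^2}$. Every pure initial state therefore obeys

$$(1-e^{-\gamma t})\ln D\le S_2(\rho(t))\le\min\{3n\tau t,\ \ln D\}.\tag{20}$$

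So the entropy is $\Theta(n\min\{\tau t,1\})$ for scars and thermal states alike. In particular, the dependence of Eq. (10) on $n$ and $\tau$ cannot be improved.

The constant can be improved for large systems. Let $\tilde\rho_\nu=e^{\nu(\mathcal E-1)}\rho$ be the state after a Poisson number of gates with mean $\nu$. Then

$$\partial_\nu\|\tilde\rho_\nu\|^2=-\frac1n\sum_j\|(e^{-i\tau\mathcal K_j}-1)\tilde\rho_\nu\|^2\le-\frac{\sin^2\tau}n\,\mathcal C(\tilde\rho_\nu).$$

For $\nu=nk\ge1$, Stirling's bound gives $\rho(k\tau)\le e\sqrt\nu\,\tilde\rho_\nu$. With Eqs. (12) and (19),

$$I(\rho(k\tau))\le e^{-k\sin^2\tau/120}I(\rho)+2+\ln(nk).$$

In the thermodynamic limit, $I/n$ thus decays at a rate of at least $\sin^2\tau/(120\tau)\approx\tau/120$.

*e. Thermal and non-thermal states.* We now turn to the two statements of Ref. [4]. Let $\epsilon(t)=|M(t)-\bar M(t)|$ be the error caused by randomization.

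**Theorem 2.** *Under the assumptions of Theorem 1, and for every $\delta>0$, the following hold.*

*(i) For every initial state,*

$$\Big|\,\epsilon(t)-|\bar M(t)-M_\infty|\,\Big|\le\sqrt2\,e^{-\gamma t/2}.\tag{21}$$

*(ii) In any orthonormal eigenbasis of the reference evolution, the fraction of states with $\sup_t\epsilon(t)>2\delta$ is at most*

$$2\Big(1+\frac4{n\delta^2\gamma\tau}\Big)e^{-n\delta^2/4}.\tag{22}$$

*(iii) For every initial state, the weight in the non-thermal sector obeys*

$${\rm Tr}\,\Pi_\delta\rho(t)\le\sqrt2\,\exp\Big[-\frac n8\big(\delta^2-2e^{-\gamma t}\big)\Big].\tag{23}$$

*Proof.* Theorem 1 and Eq. (8) give $|M(t)-M_\infty|\le\sqrt2e^{-\gamma t/2}$. Part (i) follows from the triangle inequality.

For (ii), fix $t=k\tau$ and suppose that $b$ basis states have $M(t)-M_\infty>\delta$. Their uniform mixture has the same property, so

$$\delta^2\le\frac4n\,e^{-\gamma t}\ln\frac Db .$$

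With $\beta=n\delta^2/4$, this gives $b/D\le e^{-\beta(1+\gamma\tau k)}$. We sum over $k\ge0$ and over both signs of the deviation, using $(1-e^{-y})^{-1}\le1+1/y$. Outside a fraction bounded by Eq. (22), we then have $|M(t)-M_\infty|\le\delta$ at all times. For an eigenstate $\bar M(t)=M(0)$, so $\epsilon(t)\le2\delta$.

For (iii), the Cauchy–Schwarz inequality gives, for any projector $\Pi$,

$${\rm Tr}\,\Pi\rho(t)\le\sqrt{{\rm Tr}\,\Pi}\;D^{-(1-e^{-\gamma t})/2}.\tag{24}$$

Now use Eq. (9) and $\ln D\le n/2$. ∎

By (i), an eigenstate whose magnetization deviates from $M_\infty$ by $\delta$ has $\epsilon(t)\ge\delta/2$ for all $t\ge\gamma^{-1}\ln(8/\delta^2)$. This time does not grow with $n$. For the scar $|\Gamma\rangle$, with $e^{-iHt}$ as reference, the late-time error tends to $2/\sqrt5-2/3\approx0.228$ for large $n$. By (ii), almost every eigenstate has a vanishing error at all times.

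Part (iii) proves the destruction of the non-thermal sector suggested in Ref. [4]. By Markov's inequality, an exponentially small average weight implies an exponentially small weight for all but an exponentially small fraction of individual circuits.

Theorem 1 also determines the diagnostic (5) at long times. Let $\Delta_\infty$ be Eq. (5) with $M(t)$ replaced by $M_\infty$, and let $\bar M_{\rm rms}$ be the root mean square of $\bar M(k\tau)$. The triangle inequality and $\sum_k2e^{-\gamma\tau k}\le4/(\gamma\tau)$ give

$$|\Delta(M)-\Delta_\infty|\le\frac2{\bar M_{\rm rms}\sqrt{\gamma T}}.\tag{25}$$

*f. Other observables.* Let $O=\frac1n\sum_lO_l$, with Hermitian $O_l$ and $\|O_l\|_\infty\le1$. Suppose that each $H_j$ fails to commute with at most $r$ of the $O_l$. We use Herbst's argument, whose quantum form appears in Ref. [20].

In an eigenbasis of $O$, the inequality $(e^{u/2}-e^{v/2})^2\le(u-v)^2(e^u+e^v)/8$ gives

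$$\mathcal C(e^{\lambda O/2})\le\frac{\lambda^2}4\sum_j\|[H_j,O]\|_\infty^2\,{\rm Tr}\,e^{\lambda O}\le\frac{\lambda^2r^2}n\,{\rm Tr}\,e^{\lambda O}.$$

Equation (12) becomes $\lambda\phi'-\phi\le120\lambda^2r^2/n$. Integrating $(\phi/\lambda)'$ shows that Eq. (7) holds with $a=120r^2/n$. Hence $|O(t)-O_\infty|\le16r\,e^{-\gamma t/2}$, and Theorem 2 holds for $O$ with adjusted constants.

As an example, take the antipodal correlator $O_l=(1-2P_l)(1-2P_{l+n/2})$, for which $O_\infty\to1/5$. Starting from $|\Lambda\rangle$, the sequential circuit keeps $\bar O(t)=1$. The late-time error therefore tends to $4/5$ for large $n$. This gives an explicit separation for exactly the two circuits compared in Ref. [4].

*g. Loschmidt echo.* By Eq. (24), the overlap of $\rho(t)$ with any pure state is at most $D^{-(1-e^{-\gamma t})/2}$. At fixed $\tau$ and $t>0$, the averaged echo $\mathcal L(t)$ is thus exponentially small in $n$ for every initial state.

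Put $W=\sum_{k=0}^N\bar{\mathcal L}(k\tau)^2$. Since $\mathcal L(0)=\bar{\mathcal L}(0)=1$, the triangle inequality gives

$$\Big|\Delta(\mathcal L)-\sqrt{1-1/W}\Big|\le\sqrt{N/W}\;D^{-(1-e^{-\gamma\tau})/2}.\tag{26}$$

For large systems, $\Delta(\mathcal L)$ is therefore a function of the reference echo alone, and it increases with the weight of the revivals.

The overlap bound also limits the circuit as a simulator. Reaching fidelity $1-\eta\ge1/2$ with the reference state at time $T$ requires $(1-e^{-\gamma T})\ln D\le3\eta$, and hence $\gamma T\le13\eta/n$. The number of gates, $nT/\tau$, is then at least $cn^2T^2/(13\eta)$. For this model and $\tau\le1/2$, Campbell's $O(n^2T^2/\eta)$ bound [5] is therefore tight for *every* pure input. Deterministic product formulas, in contrast, admit states with strongly suppressed error [21].

*h. Additional terms and dissipation.* The divergence $I$ is invariant under unitaries. Theorem 1 therefore still holds if arbitrary gauge-invariant unitaries, independent of the random choices, are inserted between the gates. This covers a mass term, scar-enhancing deformations and decoupling pulses.

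Equation (12) also applies to the constrained dissipation of Ref. [8] with equal gain and loss rates $\kappa$. That dissipator can be written with the Hermitian jump operators $H_j$ and $i[P_j,H_j]$, each at rate $\kappa/2$. Then $\partial_t{\rm Tr}\rho^2\le-\kappa\,\mathcal C(\rho)/2$, and so $I(\rho(t))\le e^{-\kappa t/240}I(\rho)$. This proves, for equal rates, the exponential suppression of revivals with size observed there.

*i. Other lattices.* The definition of $H_j$ by allowed bit flips makes sense on any graph. For graphs with $n\ge52$ and all degrees between one and five, Theorem 1 holds with another absolute constant $c>0$. The proof changes in four places.

1. Chen, Liu and Vigoda [22] showed that hard-core Glauber dynamics on graphs of maximum degree $d$, at fixed fugacity below $(d-1)^{d-1}/(d-2)^d$, has a logarithmic Sobolev constant of order $1/n$. For $d=5$ the threshold is $256/243>1$. This gives Eq. (11), with another constant, on all induced subgraphs.
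2. The factor $5^{|S|}$ becomes $2^{6|S|}$.
3. Equation (15) is replaced by $R=RP_l+H_lRP_lH_l$. Starting from $H_m^2$, with $m$ a neighbor of $j$, at most four uses of this identity leave only $P_j$.
4. Equation (17) is applied once for each neighbor of $j$, and $n-5$ becomes $n-26$.

No such constant exists for degree six. Apply Eq. (10) to $\rho=1/D+ug$, with $g$ diagonal and traceless, and let $u\to0$. Together with Eq. (6), this gives $c\|g\|^2\le2d_G(g)$. The Glauber dynamics for uniform independent sets would then have a gap of at least $c/(4n)$ and would mix in polynomial time. However, its mixing time is exponential on a family of graphs of maximum degree six [23].

## VI. Discussion

We have proved that random Trotter circuits erase the non-thermal sector of the Schwinger QLM within a time of order $1/\tau$, whatever the system size. This turns the numerical observation of Ref. [4] into a theorem, with explicit scars that are sensitive and almost all eigenstates insensitive.

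The proof also clarifies the origin of the effect. By Eq. (20), all pure states gain entropy at the same rate, up to constants. A larger error need not mean faster decoherence. Expanding Eq. (6), the first gate lowers the purity of a pure state by

$$2\tau^2\Big[\frac1n\sum_j{\rm Var}(H_j)-{\rm Var}(H/n)\Big]+O(\tau^3).$$

The bracket equals $1-1/n$ for the fully-filled state $x=00\cdots0$, and exactly half of that for the scarred vacuum $x=1010\cdots$. Scars show a large late-time error because their reference evolution retains a signal that the random circuit removes. By Eq. (21), the same holds for any state whose magnetization stays away from $M_\infty$, even if it is thermal at finite temperature.

The results have two limitations. First, our constants are not optimized, and the bounds are not numerically informative at $L=40$, $\tau=0.1$ and $T=10$. Second, we do not determine how long the approximate revivals of the vacuum last in the reference evolution, which is why our explicit examples are exact scars. Finding the optimal constant in Eq. (10), and extending Eq. (12) to links of higher spin, remain open.
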